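# A short proof of the Joshi–Mazzocco theorem on the second Painlevé hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the existence and uniqueness theorem of Joshi and Mazzocco for the tritronquée solutions of the second Painlevé hierarchy. Existence follows from a contraction on a half-plane. Uniqueness follows from the first-derivative test on a straight line. No asymptotic existence theorem or summability theory is used. We also show that, for the decaying solution, the sector we obtain is optimal.

## 1. The theorem

Let $D=d/dx$. The Lenard polynomials are the differential polynomials without constant term defined by
$$\mathcal L_1\{U\}=U,\qquad D\mathcal L_{k+1}=(D^3+4UD+2U')\mathcal L_k \tag{1}$$
(see [9]). For $n\ge1$ and $\alpha\in\mathbb C$, the $n$-th equation of the hierarchy is
$$K[V]:=(D+2V)\,\mathcal L_n\{V'-V^2\}=xV+\alpha. \tag{2}$$
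We work on the Riemann surface of $\log x$ and put
$$m=2n+1,\qquad a=\frac{2n}{m},\qquad \beta=\frac{n\pi}{m},\qquad z=a\,x^{1/a},\qquad c_k=\frac12\binom{2k}{k}.$$
A sector of opening $2\beta$ in $x$ is thus a half-plane in Boutroux's variable $z$.

Theorem 1.1 of Joshi and Mazzocco [8] makes three assertions.

1. Equation (2) has formal solutions $V_{f,\infty}$ and $V_{f,0}$. They are power series in $1/z$ multiplied by $((-1)^nx/2c_n)^{1/2n}$ and by $1/x$, respectively.
2. For some $x_0$ with $|x_0|>1$, there are true solutions $V_\infty$ and $V_0$ with these expansions in $\mathcal S_n=\{|x|>|x_0|,\ |\arg(x-x_0)|<\beta\}$.
3. These solutions are unique in proper subsectors of $\Sigma_n=\{|x|>|x_0|,\ |\arg(x-x_0)|<2\beta\}$ that contain $2n$ of the half-lines
$$\arg x=\frac{(2j+1)\pi}{m}\quad(\text{for }V_\infty),\qquad \arg x=\pi+\frac{(2j+1)\pi}{m}\quad(\text{for }V_0). \tag{3}$$

We treat both solutions at once. Let $v=0$ (for $V_0$), or let $v$ be any root of $2c_n(-v^2)^n=1$ (for $V_\infty$). Define
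$$p(\lambda)=\begin{cases}\lambda^{2n}-1,& v=0,\\[4pt] \displaystyle\sum_{k=0}^{n-1}2c_k(-v^2)^k(\lambda^2-4v^2)^{n-k},& v\neq0.\end{cases}$$
Call $\theta\in\mathbb R$ *regular* if $\lambda e^{i\theta}\notin\mathbb R$ for every root $\lambda$ of $p$. We shall see that $p(0)\ne0$, so only finitely many $\theta$ modulo $\pi$ are not regular.

"Solution" always means holomorphic solution. Asymptotics *in an open sector* are understood as usual: in each closed subsector, the function is holomorphic for large $|x|$ and the asymptotics are uniform.

**Theorem.** *Let $n\ge1$, $\alpha\in\mathbb C$, and let $v$ be as above.*

**(a)** *Equation (2) has exactly one formal solution*
$$\hat V=x^{1/2n}\Big(v+\sum_{k\ge1}v_kz^{-k}\Big).$$
*For $v=0$ it has the form $-\dfrac{\alpha}{x}\Big(1+\sum_{k\ge1}b_kz^{-k}\Big)$.*

**(b)** *If every point of an interval $(\theta_-,\theta_+)$ is regular, there is a solution with $V\sim\hat V$ in the open sector*
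$$a\theta_--\beta<\arg x<a\theta_++\beta .$$

**(c)** *For every real $\theta$ and all large $r$, one of the solutions in (b) is holomorphic on the whole sector*
$$S(\theta,r)=\{x:\ |\arg(x-re^{ia\theta})-a\theta|<\beta\},$$
*and $V\sim\hat V$ uniformly there, up to the edges.*

**(d)** *In a sector of opening greater than $2\beta$, at most one solution satisfies $x^{-1/2n}V\to v$. The same holds in any sector containing $2n$ of the corresponding half-lines (3).*

Since $S(0,r)=\mathcal S_n$ with $x_0=r$, parts (a), (c) and (d) contain assertions 1, 2 and 3. Two points in [8] need correction.

- The leading term of $V_{f,0}$ is printed there as $-2\alpha/(mx)$. Substitution forces $-\alpha/x$.
- The introduction of [8] says more than assertion 3, namely that the solutions *exist* in sectors of opening $4\beta$. Section 6 shows that this is false for $V_0$ for every $n\ge2$, and gives the correct opening.

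### Previous work and what is new

The case $n=1$ goes back to Boutroux [1]; see [6] for a Riemann–Hilbert treatment. For general $n$, the argument of [8] expands the hierarchy monomial by monomial. It then quotes Wasow's nonlinear existence theorem [14, Theorem 12.1] and an asymptotic theorem for linear systems with a parameter. Its uniqueness step takes place in a thin sector about one half-line, which is not enough. For example, when $n=1$ and $\alpha=0$, all the solutions $V\sim k\,\mathrm{Ai}(x)$ have the zero expansion near $\arg x=0$.

Work on related equations follows the same scheme of Wasow's theorem followed by linear asymptotic theory [7, 10, 5]. Alternatively, once (2) is in normal form, solutions on wide sectors can be obtained from the general theory of nonlinear irregular singularities, in its classical form [11] or by Borel summation [2]. All these routes rest on substantial general theorems.

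The proof below uses only calculus, elementary properties of holomorphic functions and the contraction principle. The main simplification is to map a sector wider than a half-plane onto a half-plane by a power, and to integrate along vertical lines there. One family of paths then serves every eigenvalue, and a single estimate, (9), gives the expansion to all orders. No contours are deformed and no adjacent sectors are glued.

The conclusions are also stronger than assertions 1–3. Uniqueness needs only the leading term and an opening above $2\beta$, and existence is proved in sectors where this uniqueness applies.

Several ingredients are classical. Integrating along paths on which an exponential is monotone is the method of progressive paths [12]. Cotti, Guzzetti and Masoero [3] use lines spanning a wide sector to shorten the *linear* theory. Lemma 2 is a form of the uniqueness of small bounded solutions near a hyperbolic equilibrium; compare [13] for wide-sector uniqueness for the classical Painlevé equations. An analogue of $p$ for the first Painlevé hierarchy appears in [4].

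## 2. Normal form and formal solution

Give $V^{(k)}$ the weight $k+1$. By (1), $\mathcal L_k\{V'-V^2\}$ is homogeneous of weight $2k$, with highest derivative term $V^{(2k-1)}$. Hence
$$K[V]=V^{(2n)}+Q(V,\dots,V^{(2n-1)}),$$
where $Q$ is a polynomial, homogeneous of weight $m$. Put $Y_k=x^{-(k+1)/2n}V^{(k)}$. Since $dz/dx=x^{1/2n}$, equation (2) is equivalent to
$$\begin{aligned}\frac{dY_k}{dz}&=Y_{k+1}-\frac{k+1}{mz}Y_k\qquad(0\le k<2n),\\ Y_{2n}&=Y_0-Q(Y_0,\dots,Y_{2n-1})+\frac{a\alpha}{z}.\end{aligned} \tag{4}$$
Without the terms in $1/z$, this is the first-order form of the autonomous equation $K[V]=V$.

**Lemma 1.** *The constant $v$ solves $K[V]=V$. The linearisation at $v$ has characteristic polynomial $p$, and the roots of $p$ are nonzero and simple.*

*Proof.* For a constant $u$, write
$$\mathcal L_k\{u+\varepsilon e^{\lambda x}\}=\gamma_ku^k+\varepsilon\,\ell_ke^{\lambda x}+O(\varepsilon^2),$$
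where $\ell_k$ is a polynomial in $\lambda$ and $u$. With $\mu=\lambda^2+4u$, recursion (1) gives
$$\gamma_1=\ell_1=1,\qquad \ell_{k+1}=\mu\ell_k+2\gamma_ku^k .$$
At $\lambda=0$ we have $\ell_k=k\gamma_ku^{k-1}$, so $(k+1)\gamma_{k+1}=(4k+2)\gamma_k$. This is the recursion satisfied by $c_k$. Therefore $\gamma_k=c_k$ and $\ell_n=\sum_{k=0}^{n-1}2c_ku^k\mu^{n-1-k}$.

Now take $V=v+\varepsilon e^{\lambda x}$ and $u=-v^2$. Then $V'-V^2=u+\varepsilon(\lambda-2v)e^{\lambda x}+O(\varepsilon^2)$, so
$$K[V]-V=v(2c_nu^n-1)+\varepsilon\,(\mu\ell_n+2c_nu^n-1)\,e^{\lambda x}+O(\varepsilon^2).$$
This proves the first two claims. The last is clear for $v=0$.

For $v\ne0$ we have $p=\mu\ell_n$, so $p(0)=4nc_nu^n=2n\neq0$. Also $p=\mu^nq(u/\mu)$, where $q(t)=\sum_{k=0}^{n-1}2c_kt^k$. The recursion for $c_k$ gives
$$(1-4t)q'-2q=-2nc_nt^{n-1}.$$
Since $q(0)=1$, it follows that $q$ has no multiple root. So $p$ vanishes at $n$ distinct values of $\mu$. Each gives two distinct values of $\lambda$, because $p(0)\ne0$. ∎

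Subtract $(v,0,\dots,0)$ from $(Y_0,\dots,Y_{2n-1})$ and diagonalise. Then (4) becomes
$$y'=\Lambda y+g(1/z,y),\qquad g(0,0)=0,\quad \partial_yg(0,0)=0. \tag{5}$$
Here $y'=dy/dz$, the map $g$ is polynomial, and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_{2n})$ lists the roots of $p$. We use the maximum norm on $\mathbb C^{2n}$. For bounded $1/z$ and $y$,
$$\partial_yg(1/z,y)=O(|z|^{-1}+|y|). \tag{6}$$

**Proof of (a).** Substitute $\hat y=\sum_{k\ge1}\eta_kz^{-k}$ in (5). The coefficient of $z^{-k}$ expresses $\Lambda\eta_k$ in terms of $\eta_1,\dots,\eta_{k-1}$. As $\Lambda$ is invertible, $\hat y$ exists and is unique. By (4), the same holds for $\hat V$.

If $v=0$, then formally $\hat V=O(1/x)$, so $x\hat V+\alpha=K[\hat V]=O(x^{-m})$. This gives the leading term $-\alpha/x$. If also $\alpha=0$, uniqueness gives $\hat V=0$. ∎

## 3. Uniqueness

Let $P(\theta,r)$ be the half-plane $\{|\arg z-\theta|<\pi/2,\ \operatorname{Re}(e^{-i\theta}z)>r\}$.

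**Lemma 2.** *If $\theta$ is regular, at most one solution of (5) on $P(\theta,r)$ tends to $0$ as $z\to\infty$.*

*Proof.* Let $w$ be the difference of two such solutions, and put $\delta=\min_j|\operatorname{Im}(\lambda_je^{i\theta})|>0$. By (6), for large $\rho$ we have
$$|w'-\Lambda w|\le\tfrac{\delta}{2}|w|\quad\text{on the line } z=e^{i\theta}(\rho+it),\ t\in\mathbb R.$$
Suppose $w\not\equiv0$ on this line. Since $w\to0$ at both ends, we can choose $j$ and $t$ maximising $|w_j|$. At that point $|w_j|=|w|$, so $|w_j'/w_j-\lambda_j|\le\delta/2$. Hence
$$0=\Big|\frac{d}{dt}\log|w_j|\Big|=\big|\operatorname{Im}(e^{i\theta}w_j'/w_j)\big|\ge\frac\delta2,$$
a contradiction. So $w$ vanishes on the line, and therefore identically. ∎

**Proof of (d).** A sector of opening greater than $2\beta$ in $x$ contains some $P(\theta,r)$ with $\theta$ regular.

So does a sector containing $2n$ of the half-lines (3). Indeed, they span an angle of at least $(4n-2)\pi/m$, which exceeds $2\beta$ if $n\ge2$. If $n=1$, then $p$ is $\lambda^2+2$ or $\lambda^2-1$, and the half-lines are exactly the non-regular directions of $z$. Two consecutive ones then bound a half-plane with regular bisector.

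On $P(\theta,r)$ we have $Y_0\to v$. Cauchy's estimate on unit discs and (4) give, successively, $Y_k\to0$ on $P(\theta,r+k)$ for $1\le k<2n$. Thus $y\to0$ on $P(\theta,r+2n)$, and Lemma 2 applies. ∎

## 4. Existence

Let $I=(\theta_0-\sigma\pi/2,\ \theta_0+\sigma\pi/2)$ be an interval of regular directions. Necessarily $0<\sigma\le1$. Introduce the coordinate $\zeta$ and the half-planes $H_R$ by
$$z=e^{i\theta_0}\zeta^{1+\sigma},\qquad H_R=\{\operatorname{Re}\zeta>R\}\quad(R\ge1).$$
Write $\hat y_N=\sum_{k=1}^N\eta_kz^{-k}$.

**Lemma 3.** *System (5) has a solution $y$ on some $H_R$ with the following property. For each $N\ge1$, we have $|y-\hat y_N|\le|z|^{-N}$ whenever $\operatorname{Re}\zeta$ is sufficiently large.*

*Proof.* **The paths.** As $\zeta$ moves up a vertical line in $H_R$, the point $z$ moves in the direction $ie^{i\theta}$, where $\theta=\theta_0+\sigma\arg\zeta\in I$. So the derivative of $\operatorname{Re}(\lambda_jz)$ with respect to arclength in the $z$-plane is $-\operatorname{Im}(\lambda_je^{i\theta})$. This has constant sign for $\theta\in I$.

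Put $\psi=\pi/2-|\arg\zeta|$ and $\kappa=\sigma\min_j|\lambda_j|$. The distance from $\theta$ to the nearer end of $I$ is $\sigma\psi$. By concavity of the sine, and since $|\zeta|\le|z|$,
$$|\operatorname{Im}(\lambda_je^{i\theta})|\ \ge\ |\lambda_j|\sin\sigma\psi\ \ge\ \kappa\sin\psi\ =\ \kappa\,\frac{\operatorname{Re}\zeta}{|\zeta|}\ \ge\ \frac{\kappa R}{|z|}. \tag{7}$$
Let $\Gamma_j(z)$ be the path from $z$ to $\infty$ on which $\zeta$ moves vertically, in the direction that increases $\operatorname{Re}(\lambda_jz)$. This direction depends only on $j$.

**The linear estimate.** For holomorphic $f:H_R\to\mathbb C^{2n}$, put $\|f\|_N=\sup|z|^N|f|$. If $\|f\|_{N+1}<\infty$, define
$$(Tf)_j(z)=-\int_{\Gamma_j(z)}e^{\lambda_j(z-s)}f_j(s)\,ds. \tag{8}$$
Parametrise the path by $\zeta\pm it$ with $t\ge0$. The integrand is holomorphic in $\zeta$. It is $O(|\zeta\pm it|^{-2})$, because the exponential has modulus at most $1$. So $Tf$ is holomorphic, and differentiation along the path gives $(Tf)'=\Lambda Tf+f$.

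Let $E(s)=|e^{-\lambda_js}|\,|s|^{-N}$, and let $\tau$ be arclength on $\Gamma_j(z)$. By (7),
$$-\frac{dE}{d\tau}\ge(\kappa R-N)\frac{E}{|s|}.$$
For $\kappa R>N$, integration gives $\int E\,|s|^{-1}d\tau\le E(z)/(\kappa R-N)$. Inserting this in (8), we obtain
$$\|Tf\|_N\le\frac{\|f\|_{N+1}}{\kappa R-N}. \tag{9}$$

**The contraction.** With $y=\hat y_N+w$, system (5) reads $w'=\Lambda w+G(w)$, where
$$G(w)=\Lambda\hat y_N-\hat y_N'+g(1/z,\hat y_N+w).$$
Since $\hat y$ is a formal solution, $G(0)$ is a polynomial in $1/z$ divisible by $z^{-N-1}$. Together with (6), this gives a constant $C_N>0$, independent of $R\ge1$, such that
$$\|G(0)\|_{N+1}\le C_N,\qquad \|G(w)-G(\tilde w)\|_{N+1}\le C_N\|w-\tilde w\|_N$$
for $w,\tilde w$ in the closed unit ball of $\|\cdot\|_N$.

Choose $R=R_N$ with $\kappa R_N-N\ge2C_N$. By (9), the map $w\mapsto TG(w)$ sends this ball into itself and has Lipschitz constant at most $1/2$. Its fixed point gives a solution $y^{[N]}$ of (5) on $H_{R_N}$ with $|y^{[N]}-\hat y_N|\le|z|^{-N}$.

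Because $\sigma>0$, every $H_R$ contains a half-plane $P(\theta_0,r)$. By Lemma 2 and the identity theorem, $y^{[N]}=y^{[1]}$ on $H_{R_1}\cap H_{R_N}$. Take $y=y^{[1]}$. ∎

## 5. End of the proof

**Proof of (b).** Apply Lemma 3 with $I=(\theta_-,\theta_+)$. The sector in (b) is exactly $\{\operatorname{Re}\zeta>0\}$, and $\operatorname{Re}\zeta\to\infty$ uniformly as $x\to\infty$ in each closed subsector. ∎

**Proof of (c).** Choose $0<\sigma<1/(2n)$ so small that $I=(\theta,\theta+\sigma\pi)$ consists of regular directions. Then $\zeta$ is a constant multiple of $x^\nu$, where
$$\nu=\frac1{a(1+\sigma)}>1,$$
and the sector $|\arg x-a\theta|<\beta$ lies in $\{\operatorname{Re}\zeta>0\}$.

Let $x\in S(\theta,r)$ and put $\chi=\beta-|\arg x-a\theta|$. Then $|x|>r$. The distance from $x$ to the nearer edge of the unshifted sector is $|x|\sin\chi\ge r\sin\beta$. The map $x\mapsto\zeta$ multiplies angles at the origin by $\nu$, so $\pi/2\ge\psi\ge\chi$. Therefore
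$$\operatorname{Re}\zeta=|\zeta|\sin\psi\ \ge\ \frac{|\zeta|}{|x|}\,r\sin\beta\ =\ C\,r\,|x|^{\nu-1},$$
with $C>0$ independent of $r$ and $x$. For large $r$, the whole of $S(\theta,r)$ thus lies in the domain of the solution in Lemma 3. Moreover, $\operatorname{Re}\zeta\to\infty$ uniformly as $x\to\infty$ in $S(\theta,r)$. ∎

This completes the proof of the theorem.

## 6. Sharpness

This section is not needed for the proof above.

For $v\neq0$ and $n=1,2$, the polynomial $p$ is $\lambda^2-4v^2$ or $(\lambda^2-4v^2)(\lambda^2-6v^2)$. Its roots are collinear, so (b) gives the opening $4\beta$ announced in [8]. For $v\ne0$ and $n\ge3$, we make no claim that the sectors in (b) are maximal.

For $v=0$, the non-regular directions are the multiples of $\pi/n$. So (b) gives the opening
$$2\beta+\frac{2\pi}m=\frac{(2n+2)\pi}{2n+1}.$$
This equals $4\beta$ only for $n=1$, and it cannot be improved in general.

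**Proposition.** *Let $v=0$ and $0<\alpha<1$. No solution of (2) satisfies $V\sim\hat V$ in an open sector of opening greater than $(2n+2)\pi/m$.*

*Proof.* Iterating $V=(K[V]-\alpha)/x$ and using homogeneity shows that $\hat V\in x^{-1}\mathbb C[[x^{-m}]]$.

Suppose $V$ is such a solution, and let $\omega=e^{2\pi i/m}$. Then $\omega V(\omega x)$ solves (2) and has the same expansion in the rotated sector. The two sectors overlap in an angle greater than $2\beta$, so $V(x)=\omega V(\omega x)$ by (d). Hence $xV(x)$ is a bounded, single-valued holomorphic function of $x^m$ near infinity. So $\hat V$ converges, and so does
$$U=\hat V'-\hat V^2=\sum_{k\ge0}u_kx^{-2-km},\qquad u_0=\alpha(1-\alpha)>0 .$$

Apply $(D-2\hat V)D$ to (2) and use the identity
$$(D-2\hat V)D(D+2\hat V)=D^3+4UD+2U'.$$
This gives $D\mathcal L_{n+1}\{U\}=2U+xU'$. With $\partial=-D$, it follows that for $k\ge1$ the number $km\,u_k$ is the coefficient of $x^{-2-km}$ in $\partial\mathcal L_{n+1}\{U\}$.

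By homogeneity, that coefficient is a polynomial in $u_0,\dots,u_{k-1}$. This polynomial has nonnegative coefficients, because (1) keeps its form when all derivatives are replaced by $\partial$, and $\partial x^{-l}=l\,x^{-l-1}$. Its linear part comes from $\partial^mU$ and equals
$$(km+1)(km)\cdots(km-m+2)\,u_{k-1}.$$
By induction, $u_k\ge(km+1)u_{k-1}>0$. So $U$ diverges, a contradiction. ∎

For $n\ge2$, an open sector $\phi_-<\arg x<\phi_+$ containing $2n$ of the half-lines (3) has opening greater than $(4n-2)\pi/m\ge(2n+2)\pi/m$. So assertion 3 holds as the uniqueness statement proved in (d), but it cannot be strengthened to existence in those sectors. Parts (b) and (d) give the valid statement of existence together with uniqueness.
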